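\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ST}{\operatorname{ST}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Unitary}{\operatorname{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{Degeneracy and Frobenius distribution for quotients\\ of Fermat curves of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e, Gonz\'alez and Lario found the dimension of the Sato-Tate group of the quotients of a Fermat curve of prime exponent, and their Frobenius distribution in the non-degenerate case. We give a closed formula for this dimension for every quotient of the Fermat curve of any exponent $N$ by a group of diagonal automorphisms, and we list the non-degenerate quotients when $N$ is prime to $6$. For a simple factor $B$ of a Fermat Jacobian we determine $\dim\ST(B)$ up to a relative error $O(\log\log N/\log N)$, and exactly if $N$ is a prime power. Asymptotic non-degeneracy fails for composite exponents. The correct bound is $\dim\ST(B)\geq(\frac32-o(1))(2\dim B)^{2/3}$, and both its exponent and its constant are optimal. Nevertheless, over a field where the Sato-Tate group is connected, the Frobenius traces of $B$ become Gaussian and its Frobenius angles become Poisson as $\dim B\to\infty$. For prime exponent we obtain the distribution in every residue degree, degenerate or not.
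\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an abelian variety $A$ with complex multiplication, the normalized Frobenius classes are known to be equidistributed in the Sato-Tate group $\ST(A)$ (see \cite{Joh17}). Its identity component $\ST(A)^0$ is a torus, the compact form of the Hodge group, so describing the Frobenius distribution begins with determining this torus. One calls $A$ \emph{non-degenerate} if $\dim\ST(A)$ is the sum of the dimensions of the distinct absolutely simple factors of $A$.

In this paper we study the quotients $\Cc$ of the Fermat curve $y^N=x^N+1$ by subgroups of $\mu_N\times\mu_N$. The function $u=x^N$ makes $\Cc$ an abelian cover of the line, branched over $0,\infty,-1$. We assume that $\Cc$ has positive genus, and we write $N_1,N_2,N_3$ for the ramification indices. We may suppose that $N$ is their least common multiple. The cyclic covers are the curves
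$$
\Cc_\ba\colon\ v^N=u^{a_1}(u+1)^{a_3}\,,
$$
where $\ba=(a_1,a_2,a_3)$ consists of nonzero residues modulo $N$ with sum $0$ and $\gcd(a_1,a_2,a_3,N)=1$. For these, $N_i=N/d_i$ with $d_i:=\gcd(a_i,N)$. We number the branch points so that $d_1\leq d_2\leq d_3$.

For $N=\ell$ prime and $\ba=(1,k,-k-1)$, Fit\'e, Gonz\'alez and Lario \cite[Thms.~1.1--1.3]{FGL16} computed the Sato-Tate group and proved equidistribution in the non-degenerate case. Building on \cite{Kub65}, \cite{Gre80} and \cite{Rib80}, they also characterized the degenerate pairs $(\ell,k)$ and found the dimension of their Hodge groups. They deduced that the simple factor $B$ satisfies $\dim\ST(B)\geq\frac{25}{27}\dim B$, improving on \cite{Mai89}, and that $\dim\ST(B)/\dim B\to1$ as $\ell\to\infty$. The degenerate pairs were counted in \cite{FS16}.

For composite exponents, the simple factors are described in \cite{KR78} and \cite{Aok91}, and their Hodge cycles are studied in \cite{Shi81} and \cite{Aok02}. Hodge or Sato-Tate groups have been computed in several families (see for example \cite{Haz97}, \cite{Goo22}, \cite{GH24}, \cite{CGHM25}). Gallese, Goodson and Lombardo \cite{GGL24}, \cite{GGL25} give an algorithm that computes the Sato-Tate group of $y^2=x^m+1$ for a given $m$, and they point out that it adapts to other quotients. Our aim is to obtain statements valid for all quotients and all exponents at once.

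There are three main results. For units $x_1,\dots,x_s$ modulo $n$ generating a subgroup $U$, set
$$
\nu_n(x_1,\dots,x_s):=\begin{cases}\varphi(n)/(2|U|)&\text{if }-1\notin U,\\ 0&\text{if }-1\in U,\end{cases}\qquad \nu_n:=\nu_n(1)\,.
$$

\begin{theorem}\label{theorem: jac}
For every $N$ and every quotient $\Cc$ as above,
$$
\dim\ST(\Jac(\Cc))=\sum_i\nu_{N_i}-\sum_{i<j}\nu_{\gcd(N_i,N_j)}+\nu_{\gcd(N_1,N_2,N_3)}-\delta\,.
$$
Here $\delta=0$ unless at least two of the branch points are totally ramified. In that case $\Cc=\Cc_{(1,k,-k-1)}$ with $k$ prime to $N$, and
$$
\delta=\begin{cases}\nu_N(k^3,-k^2-k)-\nu_N(k,-k^2-k)&\text{if $k+1$ is prime to $N$,}\\ \nu_N(-k)-\nu_{N_3}(-k)&\text{otherwise.}\end{cases}
$$
\end{theorem}

For cyclic covers of prime degree this is \cite[Thm.~1.2]{FGL16}. It shows that non-degeneracy is very rare for composite exponents.

\begin{corollary}\label{corollary: list}
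Let $N$ be prime to $6$. Then $\Jac(\Cc)$ is non-degenerate if and only if $\Cc$ is one of the following:
\begin{enumerate}[i)]
\item a curve $\Cc_{(1,k,-k-1)}$ of prime exponent, with $\delta=0$ or with $k$ of order $3$;
\item a cyclic cover with indices $(pq,p,q)$ or $(p^2,p^2,p)$, where $p\neq q$ are primes;
\item the Fermat quintic.
\end{enumerate}
\end{corollary}

Non-degeneracy for the indices $(pq,p,q)$ is due to Hazama \cite{Haz97}, and one of the curves with indices $(p^2,p^2,p)$ is the subject of \cite{GH24}. Both statements above are proved in \S\ref{section: jac}. There we also remove the non-degeneracy hypotheses from Theorems 1.1 and 1.3 of \cite{FGL16} (see Theorem~\ref{theorem: prime}).

The simple factors are harder to treat. The primitive part of $\Jac(\Cc_\ba)$ has dimension $\varphi(N)/2$ and is geometrically isogenous to a power of a simple abelian variety $B_\ba$. Every simple factor of a Fermat Jacobian arises in this way. Put $b_i:=a_i/d_i$ and $N_0:=N/(d_1d_2d_3)$. We call $\ba$ \emph{collinear} if $d_1+d_2=d_3$ and every prime factor of $N$ divides $N_0$. Define
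$$
r(\ba):=\dim\ST(\Jac(\Cc_\ba))-\begin{cases}\nu_{N_0}(b_2/b_1,-b_3/b_1)&\text{if $\ba$ is collinear,}\\0&\text{otherwise.}\end{cases}
$$
The main result of \S\ref{section: simple} is the following.

\begin{theorem}\label{theorem: simple}
There is an absolute constant $C$ such that, for all $N$ and all $\ba$,
$$
\Big(1-C\,\frac{\log\log N}{\log N}\Big)\,r(\ba)\leq\dim\ST(B_\ba)\leq r(\ba)\,.
$$
If $N$ is a prime power, then $\dim\ST(B_\ba)=r(\ba)$.
\end{theorem}

For general $N$ we do not obtain an exact formula. The relative error is $\gg1/\log N$ infinitely often, so our estimate is optimal up to the factor $\log\log N$. It suffices to find the sharp replacement for asymptotic non-degeneracy.

\begin{corollary}\label{corollary: sharp}
As $N\to\infty$, the following hold uniformly in $\ba$.
\begin{enumerate}[i)]
\item If some $a_i$ is prime to $N$, then $\dim\ST(B_\ba)\geq(\frac23-o(1))\dim B_\ba$.
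\item In all cases, $\dim\ST(B_\ba)\geq(\frac32-o(1))\,\varphi(N)^{2/3}\geq(\frac32-o(1))(2\dim B_\ba)^{2/3}$.
\end{enumerate}
Each of these bounds is attained asymptotically along an infinite family.
\end{corollary}

For an arbitrary simple CM abelian variety, one only has Ribet's logarithmic lower bound \cite{Rib80}. By ii), the $g$ Frobenius angles of a simple Fermat factor may depend on only $O(g^{2/3})$ parameters. Our last result, proved in \S\ref{section: distributions}, says that they still obey the limit laws of independent uniform angles.

\begin{theorem}\label{theorem: limit}
Let $B$ run through any sequence of absolutely simple factors of Fermat Jacobians with $g=\dim B\to\infty$. Let $z$ be a Haar random element of $\ST(B)^0$, with eigenangles $\pm\vartheta_1,\dots,\pm\vartheta_g$, where $\vartheta_j\in[0,\pi]$.
\begin{enumerate}[i)]
\item For fixed $h$, the vector $(2g)^{-1/2}(\Tr z,\Tr z^2,\dots,\Tr z^h)$ converges in law to a vector of independent standard Gaussians.
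\item If $I_B\subseteq[0,\pi]$ are Borel sets with $g|I_B|/\pi\to c$, then the number of $\vartheta_j$ in $I_B$ converges in law to a Poisson variable of mean $c$.
\end{enumerate}
\end{theorem}

The element $z$ gives the Frobenius distribution of $B$ over any number field over which $\ST(B)$ is connected. We do not compute the group of components for composite $N$. The examples that prove the optimality claims are in \S\ref{section: examples}.

\vskip 0.3truecm
\textbf{Notation and conventions.} We write $G:=(\Z/N\Z)^*$ and $X$ for the set of odd characters of $G$. A character is always identified with the associated primitive Dirichlet character, so that $\chi(p)$ makes sense for $p\mid N$. For a subgroup $U\subseteq G$, let $X[U]$ be the set of $\chi\in X$ trivial on $U$. It is empty if $-1\in U$, and has $\varphi(N)/(2|U|)$ elements otherwise. In particular,
\begin{equation}\label{equation: half}
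\text{if $w\notin U$, then $\chi(w)\neq1$ for at least half of the $\chi\in X[U]$.}
\end{equation}
Angle brackets denote the subgroup generated. We set
$$
K_i:=\ker\big(G\to(\Z/N_i\Z)^*\big),\qquad m_i:=|K_i|,\qquad X_i:=X[K_i],\qquad \varepsilon(n):=\frac{\log\log n}{\log n}\,.
$$
Finally, $\saw{x}$ is $x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and $0$ for $x\in\Z$. Implied constants are absolute, except in \S\ref{section: distributions}.

\section{Preliminaries}\label{section: prelim}

\subsection{The factors of a Fermat Jacobian}

We recall some standard facts (see \cite{KR78}). The character group of $\mu_N\times\mu_N$ is
$$
\Lambda_N:=\{\lambda\in(\tfrac1N\Z/\Z)^3\,|\,\lambda_1+\lambda_2+\lambda_3=0\}\,.
$$
Call $\lambda$ \emph{admissible} if no $\lambda_i$ is zero. The first cohomology of the Fermat curve is the sum of one eigenline $V_\lambda$ for each admissible $\lambda$. The Hodge type of $V_\lambda$ is given by the sign of
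$$
\theta(\lambda):=\saw{\lambda_1}+\saw{\lambda_2}+\saw{\lambda_3}\,,
$$
which is $\pm\frac12$ for admissible $\lambda$ and $0$ for the others. Every $G$-stable set $\Omega$ of admissible triples defines an isogeny factor $A_\Omega$ of the Jacobian.

A quotient $\Cc$ corresponds to a subgroup $\Lambda\subseteq\Lambda_N$, and $\Jac(\Cc)$ to the set of admissible elements of $\Lambda$. The index $N_i$ is the order of the $i$th projection of $\Lambda$. For $\Cc_\ba$ one has $\Lambda=\langle\ba/N\rangle$, and the primitive part $A_\ba$ corresponds to $\{t\ba/N\,|\,t\in G\}$. Over $\overline\Q$ we have
$$
A_\ba\sim B_\ba^{|W|}\,,\qquad W:=\{w\in G\,|\,\theta(wt\ba/N)=\theta(t\ba/N)\text{ for all }t\in G\}\,.
$$
The number of distinct functions $t\mapsto\theta(t\lambda)$ on $G$, for $\lambda\in\Omega$, is twice the sum of the dimensions of the distinct simple factors of $A_\Omega$. The next theorem is needed only for Corollary~\ref{corollary: list}.

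\begin{theorem}[see Theorems 1 and 2 of \cite{KR78}]\label{theorem: KR}
Let $N$ be prime to $6$ and let $\lambda,\lambda'\in\Lambda_N$ be admissible. Then $\theta(t\lambda)=\theta(t\lambda')$ for all $t\in G$ if and only if $\lambda'$ is a permutation of $\lambda$.
\end{theorem}

\subsection{The Sato-Tate torus}

We use the definition of $\ST(A)$ in \cite[\S2]{FKRS12}, and two known results on abelian varieties with potential complex multiplication. The Mumford-Tate Conjecture holds for them \cite{Poh68}, so $\ST(A)^0$ is a maximal compact subgroup of the complex Hodge group. Moreover, the normalized Frobenius classes are equidistributed for the Haar measure of $\ST(A)$ \cite[Prop.~16]{Joh17}.

For a character $\chi$ of $G$, put $\theta_\chi(\lambda):=\sum_{t\in G}\chi(t)\theta(t\lambda)$. This is zero if $\chi$ is even. The following lemma goes back to Kubota \cite{Kub65} (see also \cite{Rib80}).

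\begin{lemma}\label{lemma: Kubota}
The group $\ST(A_\Omega)^0$ is the subtorus of $\Unitary(1)^\Omega$ whose Lie algebra is spanned by the functions $\lambda\mapsto\theta(t\lambda)$, for $t\in G$. Its dimension is the number of $\chi\in X$ such that $\theta_\chi$ is not identically zero on $\Omega$.
\end{lemma}

\begin{proof}
The Hodge group acts diagonally on the lines $V_\lambda$. It is generated by the Galois conjugates of the cocharacter with weights $2\theta(\lambda)$, and these conjugates have weights $2\theta(t\lambda)$. The complex span of the translates of $\theta|_\Omega$ is also spanned by the functions $\theta_\chi|_\Omega$, which lie in distinct eigenspaces for $G$.
\end{proof}

\section{The Sato-Tate group of $\Jac(\Cc)$}\label{section: jac}

\subsection{The dimension}

We expand $\theta_\chi$ in the additive characters of $\Lambda$. This replaces Bernoulli numbers by cotangent sums, which have no vanishing Euler factors. That fact underlies Chowla's theorem on cotangents \cite{Cho70}; see \cite{XZ10} for another use of Fourier analysis on Hodge groups.

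Let $\psi_i(\lambda):=\exp(2\pi\sqrt{-1}\,\lambda_i)$. The characters $\psi_i$ of $\Lambda$ have orders $N_i$ and product $1$, and they generate the dual group of $\Lambda$. The $i$th branch point is totally ramified exactly when $\psi_i$ alone generates it. Write $\theta_\chi=\beta_1+\beta_2+\beta_3$ on $\Lambda$, where $\beta_i(\lambda):=\sum_t\chi(t)\saw{t\lambda_i}$.

\begin{lemma}\label{lemma: cot}
Let $\chi\in X$. If $\chi\notin X_i$, then $\beta_i=0$. If $\chi\in X_i$, then $\beta_i$ is a linear combination of powers of $\psi_i$ in which $\psi_i$ has a nonzero coefficient.
\end{lemma}

\begin{proof}
The first claim follows by summing over cosets of $K_i$. For the second, use the classical expansion
$$
\saw{\lambda_i}=\frac{\sqrt{-1}}{2N_i}\sum_{j=1}^{N_i-1}\cot\Big(\frac{\pi j}{N_i}\Big)\psi_i(\lambda)^j\,.
$$
It shows that the coefficient of $\psi_i$ in $\beta_i$ is
$$
\frac{\sqrt{-1}}{2N_i}\sum_{t\in G}\overline\chi(t)\cot\Big(\frac{\pi t}{N_i}\Big)=\frac{\sqrt{-1}\,m_i}{\pi}\,L(1,\overline\chi)\prod_{p\mid N_i}\Big(1-\frac{\overline\chi(p)}p\Big)\,,
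$$
which is nonzero by Dirichlet's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: jac}]
We show that $\theta_\chi\neq0$ on $\Lambda$ exactly for $\chi\in(X_1\cup X_2\cup X_3)\setminus Z_1$, where $Z_1$ is a subset with $\delta$ elements. Lemma~\ref{lemma: Kubota} and inclusion-exclusion then give the formula. Clearly $\theta_\chi=0$ outside the union. Note that if $\psi_i\in\langle\psi_j\rangle$ with $j\neq i$, then $\psi_j$ generates the dual of $\Lambda$.

If no branch point is totally ramified, then $\psi_i$ can only occur in $\beta_i$, so $\theta_\chi\neq0$ for all $\chi\in X_i$. If only the first is totally ramified, the same applies to $i=1$, and $X_1=X$. In both cases we take $Z_1:=\emptyset$.

Otherwise $\Lambda$ is generated by $(1,k,-k-1)/N$ with $k\in G$. Then $X_1=X$ and $\beta_2=\overline\chi(k)\beta_1$. If $k+1$ is not a unit, then $\psi_1$ does not occur in $\beta_3$. Hence $\theta_\chi=0$ if and only if $\chi(k)=-1$ and $\beta_3=0$, that is, if and only if $\chi$ lies in
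$$
Z_1:=X[\langle-k\rangle]\setminus X_3\,.
$$
If $k+1$ is a unit, then $\theta_\chi=(1+\overline\chi(k)+\overline\chi(-k-1))\beta_1$. This vanishes if and only if $\chi(k)$ and $\chi(-k-1)$ are the two primitive cubic roots of unity. Thus
\begin{equation}\label{equation: cubic}
Z_1:=X[H']\setminus X[H]\,,\qquad\text{where}\quad H:=\langle k,-k^2-k\rangle\,,\quad H':=\langle k^3,-k^2-k\rangle\,.
\end{equation}
In each case $|Z_1|=\delta$.
\end{proof}

If the set (\ref{equation: cubic}) is non-empty, then $[H:H']=3$ and $-1\notin H'$. Hence $-1\notin H$ and $\delta=\varphi(N)/|H|$.

\subsection{Non-degenerate quotients}

\begin{proof}[Proof of Corollary \ref{corollary: list}]
Let $n(\Lambda)$ be the number of admissible elements of $\Lambda$, counted up to permutation. By Theorem~\ref{theorem: KR}, $\Jac(\Cc)$ is non-degenerate if and only if $n(\Lambda)=2\dim\ST(\Jac(\Cc))$.

Suppose first that $\Lambda=\langle\lambda\rangle$ is cyclic. The elements of $W$ permute the coordinates of $\lambda$, and hence those of its multiples. Therefore $2\dim\ST(\Jac(\Cc))\leq\varphi(N)/|W|$. The generators of $\Lambda$ already contribute $\varphi(N)/|W|$ to $n(\Lambda)$. So non-degeneracy forces $p\lambda$ to be non-admissible for each prime $p\mid N$, which means that $p$ is one of the $N_i$. Any two of the $N_i$ have least common multiple $N$. Thus the indices are $(pq,p,q)$ or $(p^e,p^e,p)$, and the genus is $\varphi(N)/2$.

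For $(pq,p,q)$ we have $\delta=0$, and the Jacobian is non-degenerate. The case $e=1$ is \cite[Thm.~1.2]{FGL16}. For $e\geq2$ the element $-k$ has order $p$, so that
\begin{equation}\label{equation: prime power}
\delta=\tfrac{p-1}{2}\,(p^{e-2}-1)\,.
\end{equation}
This is less than half the genus, so $W=1$. Hence the Jacobian is non-degenerate exactly when $e=2$.

If $\Lambda$ is not cyclic, it contains some $\Lambda_p$. Non-degeneracy passes to factors. One has $n(\Lambda_p)=(p^2-1)/6$, and this equals $2\nu_p=p-1$ only for $p=5$. It remains to exclude a group $\Lambda$ containing $\Lambda_5$ with prime index $q$, so that $N=5q$. If a generator of $5\Lambda$ is admissible, then so are all $25(q-1)$ elements of $\Lambda\setminus\Lambda_5$. If not, then $20(q-1)$ of them are admissible. Each of these has exactly one coordinate of order $5$, always in the same position, so at most two of them are permutations of one another. In both cases $n(\Lambda)\geq4+\frac{25}{6}(q-1)>4q\geq\varphi(N)$, and the Jacobian is degenerate.
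\end{proof}

\subsection{Equidistribution over $\Q$ for prime exponent}

Let $N=\ell$ be prime, and let $\Cc_k$ be the curve $v^\ell=u(u+1)^{\ell-k-1}$ over $\Q$. For an odd divisor $f$ of $\ell-1$, let $H_f\subseteq G$ be the subgroup of order $f$. Let $\T_f$ be the group of $z\in\Unitary(1)^{G/H_f}$ such that $z_{-t}=\overline z_t$ and, in case $\delta\neq0$,
\begin{equation}\label{equation: rows}
\prod_{h\in H'H_f/H_f}z_{th}=\prod_{h\in H'H_f/H_f}z_{kth}\qquad\text{for all }t\in G\,.
\end{equation}
This condition is vacuous if $k\in H'H_f$. Otherwise, since $-1\notin HH_f$, it makes $\T_f$ a power of the group of $3\times[H'H_f:H_f]$ arrays over $\Unitary(1)$ whose three rows have the same product. So $\T_f$ is always a torus.

Let $\T_1$ act diagonally on a space with basis $(\mathbf e_t)_{t\in G}$. Fix a generator $g_0$ of $G$. Let $\gamma$ send $\mathbf e_t$ to $\mathbf e_{g_0t}$ for $t\neq1$, and $\mathbf e_1$ to $-\mathbf e_{g_0}$.

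\begin{theorem}\label{theorem: prime}
For every pair $(\ell,k)$, the group $\ST(\Jac(\Cc_k))$ is conjugate to the group generated by $\T_1$ and $\gamma$. For every odd $f\mid\ell-1$, as $p$ runs over the primes of residue degree $f$ in $\Q(\zeta_\ell)$, the normalized local factors $L_p(\Cc_k,T/\sqrt p)$ are equidistributed according to the law of
$$
\prod_{t\in G/H_f}(1-z_tT^f)\,,\qquad\text{where $z$ is Haar distributed in $\T_f$.}
$$
\end{theorem}

For even $f$ it is known that $L_p(\Cc_k,T/\sqrt p)=(1+T^f)^{(\ell-1)/f}$ (see \cite[Thm.~1.3]{FGL16}).

\begin{proof}
The Lie algebra of $\T_f$ consists of the real functions on $G/H_f$ with Fourier transform supported in $X[H_f]\setminus Z_1$. Hence $\T_1=\ST(\Jac(\Cc_k))^0$, and taking products over cosets of $H_f$ maps $\T_1$ onto $\T_f$.

We first show that the Sato-Tate group over $F=\Q(\zeta_\ell)$ is connected. Frobenius at a prime of $F$ of norm $q$ prime to $\ell$ acts on each eigenline by a Jacobi sum $J=-\sum_{x\in\mathbb F_q}\eta(x)\eta'(x+1)$, with $\eta,\eta'$ of order $\ell$ (see \cite[\S2.2]{FGL16}). The identity
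$$
q-J=\sum_{x\neq0,-1}(1-\eta(x))(1-\eta'(x+1))
$$
gives the classical congruence $J\equiv q\equiv1$ modulo $(1-\zeta_\ell)^2$. Suppose that $\prod_tz_t^{e_t}$ is trivial on $\T_1$. As $\theta$ takes the values $\pm\frac12$, the sum $\sum_te_t=2e$ is even. By the Mumford-Tate Conjecture, the Galois character with Frobenius values $q^{-e}\prod_tJ_t^{e_t}$ has finite order, where $J_t$ is the eigenvalue on the $t$th line. These values are roots of unity of $F$ congruent to $1$ modulo $(1-\zeta_\ell)^2$, so they equal $1$. Thus the Sato-Tate group over $F$ satisfies all the equations of $\T_1$, and it equals $\T_1$.

Over $\Q$, the Galois group permutes the eigenlines through translations by $G$. Choose a prime $p$ whose Frobenius induces translation by $g_0$. It has residue degree $\ell-1$, so the $(\ell-1)$th power of the normalized Frobenius is $-1$. After rescaling the basis, this normalized Frobenius is $\gamma$. The group generated by $\T_1$ and $\gamma$ is compact and meets every component, so it is the Sato-Tate group.

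The primes of residue degree $f$ correspond to the components $\T_1\gamma^j$ with $g_0^j$ of order $f$. Then $\gamma^{jf}=\epsilon\in\{\pm1\}$, and for $z\in\T_1$
$$
\det(1-Tz\gamma^j)=\prod_{t\in G/H_f}\Big(1-\epsilon\,T^f\prod_{h\in H_f}z_{th}\Big)\,.
$$
Since $-1\in\T_1$ and $f$ is odd, the substitution $z\mapsto\epsilon z$ removes the sign. We conclude by \cite[Prop.~16]{Joh17}.
\end{proof}

\section{Vanishing of the character sums of a simple factor}\label{section: simple}

Fix $\ba$ and let $S:=\{\chi\in X\,|\,\theta_\chi(\ba/N)\neq0\}$. This set is stable under Galois conjugation. We have $\dim\ST(B_\ba)=|S|$, and $W$ is the common kernel of the characters in $S$.

The $d_i$ are pairwise coprime, so the product $K_1K_2K_3$ is direct and $m_1m_2m_3\leq\varphi(N)$. Consequently
$$
M:=\max_i|X_i|=\frac{\varphi(N)}{2\min_im_i}\geq\tfrac12\varphi(N)^{2/3}\,.
$$
Let $P_i$ be the set of primes that divide $N$ but not $N_i$. These sets are disjoint, and $m_i=d_i\prod_{p\in P_i}(1-1/p)\geq\varphi(d_i)$. They are all empty if and only if every prime factor of $N$ divides $N_0$.

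Put $J(\chi):=\{i\,|\,\chi\in X_i\}$. The usual formula for imprimitive Bernoulli numbers gives, as in \cite{KR78},
\begin{equation}\label{equation: Bernoulli}
\theta_\chi(\ba/N)=B_{1,\chi}\sum_{i\in J(\chi)}m_i\,\overline\chi(b_i)\prod_{p\mid N_i}(1-\chi(p))\,,
\end{equation}
and $B_{1,\chi}\neq0$ for $\chi\in X$. Call $\chi$ \emph{bad} if $\chi(p)=1$ for some $i\in J(\chi)$ and some $p\mid N_i$. Suppose that $\chi$ is not bad. If $|J(\chi)|=1$, then $\chi\in S$. If $|J(\chi)|\geq2$, then $\chi(p)\neq1$ for all $p\mid N$, and $\chi\notin S$ if and only if
\begin{equation}\label{equation: main}
\sum_{i\in J(\chi)}E_i(\chi)=0\,,\qquad\text{where}\quad E_i(\chi):=\frac{m_i\,\overline\chi(b_i)}{\prod_{p\in P_i}(1-\chi(p))}\,.
\end{equation}

\subsection{The main term}

Let $Z_1$ be as in the proof of Theorem~\ref{theorem: jac}. If $\ba$ is collinear, let
$$
Z_2:=\{\chi\in X_1\cap X_2\cap X_3\,|\,\chi(b_1)=\chi(b_2)=\chi(-b_3)\}\,,
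$$
and otherwise let $Z_2:=\emptyset$. These two sets are disjoint. Hence
$$
S^*:=(X_1\cup X_2\cup X_3)\setminus(Z_1\cup Z_2)
$$
has $r(\ba)$ elements. By (\ref{equation: Bernoulli}), we have $S\subseteq S^*$.

\begin{lemma}\label{lemma: triangle}
Let $d>2$ and $d'$ be coprime positive integers, and let $\xi,\xi'$ be roots of unity. If $d\xi+d'\xi'$ is real, then $\xi,\xi'\in\{\pm1\}$.
\end{lemma}

\begin{proof}
We have $d(\xi-\overline\xi)=-d'(\xi'-\overline{\xi'})$. So $(\xi'-\overline{\xi'})/d$ is an algebraic integer. All its conjugates have absolute value less than $1$, so it is zero.
\end{proof}

\begin{proposition}\label{proposition: exact}
If $\chi\in S^*\setminus S$ is not bad, then $|J(\chi)|\geq2$ and $P_i\neq\emptyset$ for some $i\in J(\chi)$.
\end{proposition}

\begin{proof}
We know that $|J(\chi)|\geq2$. If the $P_i$ with $i\in J(\chi)$ are empty, then (\ref{equation: main}) reads $\sum_{i\in J(\chi)}d_i\overline\chi(b_i)=0$. If there are two terms, the two coprime integers $d_i$ are equal, hence equal to $1$, and $\chi\in Z_1$. If there are three terms and $d_3=1$, then again $\chi\in Z_1$.

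If there are three terms and $d_3>1$, they are real multiples of one another. This follows from Lemma~\ref{lemma: triangle} if $d_3>2$, and from the case of equality in the triangle inequality if $d_3=2$. Thus $d_1+d_2=d_3$ and $\chi\in Z_2$. Each case contradicts $\chi\in S^*$.
\end{proof}

\begin{lemma}\label{lemma: size}
Either $|S^*|\geq\frac23M$, or $d_1=d_2=1$ and $S^*=X[U]$ for a subgroup $U\subseteq W$ of order at most $4$. In particular $|S^*|\geq M/4$. If $d_1>1$, then $S^*$ contains at least $\frac56$ of each $X_i$.
\end{lemma}

\begin{proof}
If $d_2>1$, then $Z_1=\emptyset$. If moreover $Z_2\neq\emptyset$, then $m_i=d_i$, $M=|X_1|$, and $|Z_2|\leq d_i|X_i|/(d_1d_2d_3)$ for each $i$. This proves the lemma for $d_2>1$.

Now let $\ba=(1,k,-k-1)$ with $k\in G$, so that $M=|X|$. Whenever $S^*=X[U]$, the inclusion $U\subseteq W$ follows from $S\subseteq S^*$.

Suppose that $d_3=1$ and $Z_1\neq\emptyset$. Then $|Z_1|=2M/|H|$ and $3$ divides $|H|$. Either $|H|\geq6$, or $|H|=3$ and $S^*=X[H]$.

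Suppose that $d_3>1$. Note that $k^2=1$ implies $k\in K_3$, because $\gcd(k+1,N)=d_3$. Assume first that $Z_2=\emptyset$. If $-k$ has order at least $3$, then $|Z_1|\leq M/3$. Otherwise $k^2=1$ and $S^*=X[\langle k\rangle]$.

Assume finally that $Z_2\neq\emptyset$. Then $d_3=2$, $4\mid N$, $N>4$, and $K_3=\{1,c\}$ with $c=1+N/2$. Writing $x=(k+1)/2$, we have
$$
Z_1=X[\langle-c,-k\rangle]\,,\qquad Z_2=X[\langle c,k,x\rangle]\,.
$$
Let $o$ be the order of $k$ in $G/K_3$. As $Z_2\neq\emptyset$, it is also the order of $k$ in $G/\langle-1,c\rangle$. So each $Z_j$ has at most $M/(2o)$ elements, which settles the case $o\geq3$. If $o=2$, then $k^2=c$, so $Z_1=\emptyset$ and $|S^*|\geq\frac34M$. If $k=1$, then $S^*=X[\langle-c\rangle]$. If $k=c$, then $x=1+N/4$ is a unit, so $8\mid N$ and $x^2\in K_3$. In this last case $S^*=X[\langle c,-x\rangle]$.
\end{proof}

\subsection{The error term}

Bad characters are counted in the manner of \cite{KR78}.

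\begin{lemma}\label{lemma: bad}
For $n\geq3$, the number of characters $\chi$ modulo $n$ with $\chi(p)=1$ for some $p\mid n$ is $O(\varphi(n)\varepsilon(n))$.
\end{lemma}

\begin{proof}
Write $n=p^en'$ with $p\nmid n'$, and let $o$ be the order of $p$ modulo $n'$. Then $n\leq p^{o+e}\leq p^{o(e+1)}$. The number of $\chi$ with $\chi(p)=1$ is therefore
$$
\frac{\varphi(n')}{o}\leq\frac{\varphi(n)}{\log n}\cdot\frac{(e+1)\log p}{\varphi(p^e)}\leq\frac{\varphi(n)}{\log n}\cdot\frac{2\log p}{p-1}\,.
$$
One concludes with the standard bound $\sum_{p\mid n}\frac{\log p}{p-1}\ll\log\log n$.
\end{proof}

When some $P_i$ is non-empty, (\ref{equation: main}) involves an unbounded number of roots of unity, and we do not try to solve it. We keep only the triangle inequality that it implies, and show that this inequality rarely holds along a whole Galois orbit.

\begin{proposition}\label{proposition: sparse}
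Let $n\geq3$. Let $\Pi_1,\Pi_2,\Pi_3$ be disjoint, possibly empty, finite sets of primes not dividing $n$. Let $s$ be the number of all these primes and $Q$ their product. Put $R_i(\chi):=\prod_{p\in\Pi_i}\frac12|1-\chi(p)|^2$. Let $Y$ be a Galois stable set of characters modulo $n$ on which $R_1R_2R_3\neq0$ and
$$
R_1^{-1}\leq\kappa\,(R_2^{-1}+R_3^{-1})\,,
$$
where either $\kappa=\frac14$, or $\kappa=16$ and $\Pi_1\neq\emptyset$. Then $|Y|\ll4^s\log(2Q)\,\varphi(n)\varepsilon(n)$.
\end{proposition}

\begin{proof}
Let $h:=4\kappa\in\{1,64\}$, and choose $q\in\Pi_1$ if $h=64$. View the $R_i$ as Laurent polynomials in variables $z_p$ on the unit circle, and set
$$
\Phi:=|1+z_q+\dots+z_q^{h-1}|^2\,(R_2R_3-\kappa R_1R_3-\kappa R_1R_2)\,,
$$
where the first factor is $1$ if $h=1$. The polynomial $\frac12|1-z^j|^2$ has constant term $1$ for every $j\geq1$. Multiplying $R_1$ by the first factor replaces $|1-z_q|^2$ by $|1-z_q^h|^2$. Hence $\Phi$ has constant term $h-2\kappa\geq\frac12$.

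Substituting $z_p=\chi(p)$, we get $\Phi(\chi)=\sum_xc_x\chi(x)$ with $c_x\in\Q$. Here $x$ runs over positive rationals whose numerator and denominator divide $Q^{64}$. Moreover $c_1\geq\frac12$ and $\sum_x|c_x|\ll2^s$.

Let $\tau_x(\chi)$ be the average of the Galois conjugates of $\chi(x)$. It equals $\mu(e)/\varphi(e)$ if $\chi(x)$ has order $e$. Since $\Phi\leq0$ on $Y$, averaging over Galois orbits gives
\begin{equation}\label{equation: average}
\tfrac12\leq\sum_{x\neq1}|c_x|\,|\tau_x(\chi)|\qquad\text{for all }\chi\in Y\,.
\end{equation}
If $x$ has order $o$ modulo $n$, then
$$
\sum_{\chi\bmod n}\tau_x(\chi)^2=\frac{\varphi(n)}{o}\sum_{e\mid o}\frac{\mu(e)^2}{\varphi(e)}=\frac{\varphi(n)}{\varphi(o)}\,.
$$
For $x\neq1$, the integer $n$ divides the nonzero numerator of $x^o-1$, so $n\leq Q^{64\,o}$. Treating $o\leq\log n$ and $o>\log n$ separately, we find
$$
\frac1{\varphi(o)}\ll\frac{\log2o}{o}\ll\log(2Q)\,\varepsilon(n)\,.
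$$
Now take $\ell^2$-norms over $Y$ in (\ref{equation: average}) and apply Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: simple}]
The upper bound is the inclusion $S\subseteq S^*$. If $N$ is a prime power, no odd character is bad and the $P_i$ are empty, so $S=S^*$ by Proposition~\ref{proposition: exact}.

In general, by Lemma~\ref{lemma: size} it suffices to prove $|S^*\setminus S|\ll M\varepsilon(N)$ for large $N$. There are $O(M\varepsilon(N))$ bad characters: use Lemma~\ref{lemma: bad} if $N_i\geq\sqrt N$, and the trivial bound $|X_i|\leq\sqrt N$ otherwise. Fix $J\subseteq\{1,2,3\}$ with $|J|\geq2$ and with $P_i\neq\emptyset$ for some $i\in J$. Let $Y$ be the Galois stable set of $\chi\in X\setminus S$ that are not bad and have $J(\chi)=J$. By Proposition~\ref{proposition: exact}, it remains to bound $|Y|$.

Put $n:=N/\prod_{i\in J}d_i$ and $m:=\max_{i\in J}m_i$. The elements of $Y$ are characters modulo $n$, and
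$$
\varphi(n)=\varphi(N)\Big/\prod_{i\in J}m_i\leq2M/m\,.
$$
So we may assume that $m\leq\log N$. For $i\in J$, put $\Pi_i:=P_i$ and $\rho_i:=m_i^2\,2^{-|P_i|}\geq\frac12$. For $i\notin J$, put $\Pi_i:=\emptyset$ and $\rho_i:=0$. Since $d\leq2\varphi(d)^2$ for all $d$, we have $Q\leq\prod_{i\in J}d_i\leq8m^6$. Hence $\varepsilon(n)\ll\varepsilon(N)$ and $4^s\log(2Q)\ll Q^{1/6}\ll m$. Any set to which Proposition~\ref{proposition: sparse} applies, with the $\Pi_i$ in some order, therefore has $O(M\varepsilon(N))$ elements.

For the rest of this proof, renumber the indices so that $\rho_1\geq\rho_2\geq\rho_3$. For $i\in J$ we have $|E_i|^2=\rho_i/R_i$. Thus (\ref{equation: main}) gives, on $Y$,
$$
\rho_iR_i^{-1}\leq2\sum_{j\neq i}\rho_jR_j^{-1}\qquad\text{for }i=1,2,3\,.
$$
If $\rho_1\geq8\rho_2$, the proposition applies with $\kappa=\frac14$. If $\rho_1\leq8\rho_i$ for some $i$ with $\Pi_i\neq\emptyset$, it applies with $\kappa=16$ and with $\Pi_i$ in the first place.

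In the remaining case $\Pi_1=\Pi_2=\emptyset\neq\Pi_3$. Then $J=\{1,2,3\}$ and $d_1^2=\rho_1>8\rho_3\geq4$. The number $E_3(\chi)$ is a real multiple of a root of unity, because each $1-\chi(p)$ is. Lemma~\ref{lemma: triangle} and (\ref{equation: main}) give $|E_3(\chi)|=d_1\pm d_2$. So $Y$ is the union of two Galois stable sets, on each of which $R_3$ is a rational constant, while $R_1=R_2=1$. If this constant is at most $\frac14$, the proposition applies with $\kappa=\frac14$. Otherwise it applies with $\kappa=16$ and with $\Pi_3$ in the first place.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary: sharp}]
By Theorem~\ref{theorem: simple}, it is enough to bound $|S^*|$ from below. If $d_1=1$, then $M=\varphi(N)/2\geq\dim B_\ba$. In the second alternative of Lemma~\ref{lemma: size} we have $|S^*|\geq|X[W]|=\dim B_\ba$. In either alternative $|S^*|\geq\frac23\dim B_\ba$, which proves i).

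If $\min_im_i\leq\frac1{12}\varphi(N)^{1/3}$, then $|S^*|\geq M/4\geq\frac32\varphi(N)^{2/3}$. Otherwise $Z_1=\emptyset$ for large $N$, and the sets $X_i\cap X_j$ and $Z_2$ have $O(\varphi(N)^{1/3})$ elements. Then
$$
|S^*|=\frac{\varphi(N)}2\Big(\frac1{m_1}+\frac1{m_2}+\frac1{m_3}\Big)+O(\varphi(N)^{1/3})\,.
$$
Now ii) follows from $m_1m_2m_3\leq\varphi(N)$ and the inequality between the arithmetic and geometric means. For optimality, see Examples~\ref{example: two thirds} and~\ref{example: three primes}.
\end{proof}

\section{Distributions in large dimension}\label{section: distributions}

Let $z_t$, for $t\in G$, be the coordinates on $\ST(A_\ba)^0\simeq\ST(B_\ba)^0$. They satisfy $z_{-t}=\overline z_t$, and $z_{wt}=z_t$ for $w\in W$. A \emph{relation of length $n$} is an identity $\prod_{j=1}^nz_{t_j}^{e_j}=1$ on this torus, with nonzero integers $e_j$. By Lemma~\ref{lemma: Kubota}, it is equivalent to
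\begin{equation}\label{equation: relation}
\sum_{j=1}^ne_j\chi(t_j)=0\qquad\text{for all }\chi\in S\,.
\end{equation}
A relation with positive exponents is \emph{trivial} if the indices split into pairs $\{j,j'\}$ with $e_j=e_{j'}$ and $t_{j'}\in-t_jW$. In this section, implied constants may depend on $n$.

\subsection{Counting relations}

We use a form of the uncertainty principle of \cite{DS89}.

\begin{lemma}\label{lemma: uncertainty}
Let $U\subseteq G$ be a subgroup and let $\chi_0\in X$. Suppose that $S$ contains a proportion greater than $1-1/n$ of the characters that agree with $\chi_0$ on $U$. Then every relation of length $n$ satisfies $\sum_{t_j\in D}e_j\chi_0(t_j)=0$ for each coset $D$ of $U$.
\end{lemma}

\begin{proof}
Call these sums $c_D$. On the dual of $G/U$, consider $f(\psi):=\sum_Dc_D\psi(D)$. The mean of $|f|^2$ is $\sum_D|c_D|^2$, and $|f|^2\leq n\sum_D|c_D|^2$ everywhere. By (\ref{equation: relation}), the support of $f$ has density less than $1/n$. Hence all $c_D$ vanish.
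\end{proof}

\begin{proposition}\label{proposition: relations}
Fix $n$. As $N\to\infty$, the following hold uniformly in $\ba$:
\begin{enumerate}[i)]
\item $|W|=O(1)$, and $W=1$ if $d_1$ is large;
\item only $O(|G|^{n/2})$ tuples $(t_1,\dots,t_n)$ occur in some relation;
\item for fixed positive $e_1,\dots,e_n$, only $o(|G|^{n/2})$ tuples give a nontrivial relation.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence of triples. We may thus assume that each $d_i$, and with it $m_i$, is either bounded or tends to infinity.

\textbf{Case $d_1\to\infty$.} All the $m_i$ and $N_i$ tend to infinity. Since $|X_i\cap X_j|\leq|X_i|/m_j$, formula (\ref{equation: Bernoulli}) and Lemma~\ref{lemma: bad} show that $S$ contains a proportion $1-o(1)$ of each $X_i$. By (\ref{equation: half}), we eventually have $W\subseteq K_1\cap K_2=1$.

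Given a relation and $i\in\{1,2\}$, partition the indices according to the coset of $\pm K_i$ containing $t_j$, and call this partition $\pi_i$. By Lemma~\ref{lemma: uncertainty}, each block of $\pi_i$ has at least two elements. If the exponents are positive, a block $\{j,j'\}$ satisfies $e_j=e_{j'}$ and $t_{j'}\in-t_jK_i$.

Fix $\pi_1$ and $\pi_2$, and consider a block of size $n_0$ of their finest common coarsening. Choose one of its entries $t_{j_0}$. Each other entry is uniquely of the form $\pm\kappa_1\kappa_2t_{j_0}$ with $\kappa_i\in K_i$, because $\gcd(N_1,N_2)\geq d_3>2$. Moreover $\kappa_2$ is constant on the blocks of $\pi_1$, and $\kappa_1$ on those of $\pi_2$. The number of choices for these $n_0$ entries is therefore at most
$$
2^{n_0}|G|(m_1m_2)^{n_0/2-1}\leq2^{n_0}|G|^{n_0/2}\,m_3^{1-n_0/2}\,.
$$
This gives ii). The total is $o(|G|^{n/2})$ unless $n_0=2$ for every block. In that case a relation with positive exponents is trivial, since $K_1\cap K_2=1$. This gives iii).

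\textbf{Case $d_1$ bounded.} By \S\ref{section: simple}, we have $|S|\gg|G|$ and $|S^*\setminus S|=o(|G|)$. As $S\subseteq X[W]$, we get i).

The set $S^*$ is a Boolean combination of boundedly many sets $X[U]$. We may assume that each of these $U$ has bounded order or order tending to infinity. Let $V$ be generated by $-1$ and the bounded ones. Then $V$ has bounded order, and $S$ differs in $o(|G|)$ elements from a non-empty set in which membership depends only on $\chi|_V$. Apply Lemma~\ref{lemma: uncertainty} to $V$ and to a character $\chi_0$ of that set. It shows that a coset of $V$ containing one $t_j$ contains at least two of them. This gives ii).

For iii), we discard the $O(|G|^{(n-1)/2})$ tuples that meet fewer than $n/2$ cosets of $V$. In the others, the indices are paired, with $e_{j'}=e_j$ and $t_{j'}=-w_jt_j$ for some $w_j\in V$. Summing over one index from each pair, (\ref{equation: relation}) becomes
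$$
\sum_je_j(1-\chi(w_j))\chi(t_j)=0\qquad\text{for all }\chi\in S\,.
$$
If the relation is nontrivial, then some $w_j$, say $w_1$, is not in $W$. The $w_j$ and the other $t_j$ in this sum determine $\chi(t_1)$ for every $\chi$ in $S(w_1):=\{\chi\in S\,|\,\chi(w_1)\neq1\}$. This leaves at most $|G|/|S(w_1)|$ values for $t_1$. So it suffices to show that $|S(w)|\to\infty$ uniformly for $w\notin W$.

In the second alternative of Lemma~\ref{lemma: size}, this follows from (\ref{equation: half}). Otherwise, take $i=1$ if $w\notin K_1$, and $i=2$ if $w\in K_1$; in the latter case $d_1>1$. Then $w\notin K_i$, so $\chi(w)\neq1$ on at least half of $X_i$. Also $|X_i|\to\infty$, since $d_i\leq\sqrt N$. If $d_i$ is bounded, then $S$ contains a proportion at least $\frac23-o(1)$ of $X_i$ by Lemma~\ref{lemma: size}, and we are done. If not, then $i=2$ and $m_3\to\infty$. The characters of $X_2$ with $\chi(w)\neq1$ lie outside $X_1$. Only $o(|X_2|)$ of them lie in $X_3$ or are bad, and the rest belong to $S$.
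\end{proof}

\subsection{The limit laws}

\begin{proof}[Proof of Theorem \ref{theorem: limit}]
Write $B=B_\ba$. Then $2g=|G|/|W|$, so $N\to\infty$. For $e\geq1$ we have $\Tr z^e=|W|^{-1}\sum_{t\in G}z_t^e$. The expectation of $\prod_{j=1}^n\Tr z^{e_j}$ is thus $|W|^{-n}$ times the number of relations with exponents $e_1,\dots,e_n$.

Let $b$ be the number of pairings of the indices that match equal exponents. Each of them gives $(|G||W|)^{n/2}$ trivial relations, and two distinct pairings have $O(|G|^{n/2-1})$ relations in common. By Proposition~\ref{proposition: relations}, the expectation is $(b+o(1))(2g)^{n/2}$. The numbers $b$ are the mixed moments of independent standard Gaussians, which proves i).

For ii), index the angles by a set of representatives of $G/\pm W$. We compute the $n$th factorial moment of the number of angles in $I_B$. It is the sum, over $n$-tuples of distinct representatives, of the probability that all $n$ angles lie in $I_B$. Let $r$ be the rank of the characters $z_{t_1},\dots,z_{t_n}$. Independent characters of a torus are jointly uniform. So this probability is at most $(|I_B|/\pi)^r=O(g^{-r})$, with equality if $r=n$.

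We claim that $O(g^{r-1/2})$ tuples have a given rank $r<n$. Identify $z_t$ with the function $x\mapsto\theta(xt\ba/N)$ on $G$, which takes the values $\pm\frac12$. Any two entries of the tuple are independent, so it has a minimal dependent subset of some size $s\geq3$. By Proposition~\ref{proposition: relations}, there are $O(g^{s/2})$ choices for this subset. We extend $s-1$ of its members to a basis in $O(g^{r-s+1})$ ways. A space of dimension $r$ contains at most $2^r$ functions with values $\pm\frac12$, so there are $O(1)$ choices for the remaining entries. The total is $O(g^{r+1-s/2})$, which proves the claim.

Hence the $n$th factorial moment tends to $c^n$ for every $n$, and ii) follows.
\end{proof}

\section{Examples}\label{section: examples}

\begin{example}\label{example: two thirds}
Let $N=3^e$ with $e\geq2$, and let $\ba=(1,k,-k-1)$ with $k=3^{e-1}-1$. As in (\ref{equation: prime power}), we have $\delta=3^{e-2}-1$. Theorem~\ref{theorem: simple} gives $\dim\ST(B_\ba)=2\cdot3^{e-2}+1$. This exceeds $|X|/2$, so $W=1$ and $\dim B_\ba=3^{e-1}$. The ratio tends to $\frac23$. Thus asymptotic non-degeneracy already fails for prime powers.
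\end{example}

\begin{example}\label{example: three primes}
Let $N=p_1p_2p_3$ be a product of three large consecutive primes. Let $\ba$ be congruent to $(0,1,-1)$, $(-1,0,1)$ and $(1,-1,0)$ modulo $p_1$, $p_2$ and $p_3$, respectively. Then $d_i=p_i$, so $W=1$ by Proposition~\ref{proposition: relations}, and $2\dim B_\ba=\varphi(N)$. On the other hand,
$$
\dim\ST(B_\ba)\leq\sum_i\frac{\varphi(N)}{2(p_i-1)}\sim\tfrac32\,\varphi(N)^{2/3}\,.
$$
The mechanism resembles Lenstra's degenerate types for cyclic fields of degree $2pqr$, described in \cite{Rib80}.
\end{example}

\begin{example}
Let $n\geq3$ be odd, $N=3(3^n-1)/2$ and $\ba=(1,1,-2)$. Then $r(\ba)=\varphi(N)/2$. The prime $3$ has odd order $n$ modulo $N/3$, so $\varphi(N)/(4n)$ odd characters satisfy $\chi(3)=1$. By (\ref{equation: Bernoulli}), none of them lies in $S$. The relative error in Theorem~\ref{theorem: simple} is therefore at least $1/(2n)\gg1/\log N$.
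\end{example}

Table~\ref{table: dimensions} lists some small degenerate cases, computed from Theorem~\ref{theorem: jac} and (\ref{equation: Bernoulli}). The first is Shioda's example \cite{Shi81}, and the third is collinear. For $(\ell,k)=(67,6)$, Theorem~\ref{theorem: prime} says that $\ST(\Jac(\Cc_k))^0$ is the group of $3\times11$ arrays over $\Unitary(1)$ whose rows have equal products.

\begin{table}[h]
\begin{center}
\caption{Dimensions of some Sato-Tate groups.}\label{table: dimensions}
\begin{tabular}{|r|l|r|r|r|r|r|}\hline
$N$ & $\ba$ & genus & $\dim\ST(\Jac(\Cc_\ba))$ & $\dim B_\ba$ & $r(\ba)$ & $\dim\ST(B_\ba)$\\\hline
$21$ & $(1,1,19)$ & 10 & 6 & 6 & 6 & 5\\
$27$ & $(1,8,18)$ & 9 & 7 & 9 & 7 & 7\\
$36$ & $(1,2,33)$ & 16 & 6 & 6 & 5 & 5\\
$67$ & $(1,6,60)$ & 33 & 31 & 33 & 31 & 31\\
$105$ & $(3,25,77)$ & 46 & 16 & 24 & 16 & 16\\\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
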